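# Weak error expansions of all orders for stochastic Volterra equations with singular kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euler scheme for nonlinear systems of stochastic Volterra equations with fractional kernels of any index $H\in(0,\frac12)$. We prove that its weak error has an asymptotic expansion to every order, with explicit exponents. Under ellipticity the expansion holds for densities, hence for measurable payoffs. The sharp weak order is $\min(4H,1)$, with a logarithm at $H=\frac14$. Thus the order $\min(3H+\frac12,1)$ known for Gaussian volatility fails for multiplicative noise, although it holds whenever the rough noise is additive. Richardson extrapolation gives schemes of arbitrarily high weak order for every $H$.

## 1. Introduction

### 1.1 Known results

For diffusions, Talay and Tubaro [TT] expanded the weak error of the Euler scheme in powers of the step. Bally and Talay [BT] obtained expansions for measurable payoffs and densities. For Volterra equations with kernel $t^{H-1/2}$, the strong order is only $H$ [RTY, FU]. Rough volatility models have $H\approx0.1$, so the weak order is the central question.

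The known results for singular kernels concern Gaussian volatility factors.

- Bayer, Hall and Tempone [BHT] and Bayer, Fukasawa and Nakahara [BFN] proved order $H+\frac12$ for a linear volatility function.
- Gassiat [G] found the order $\min(3H+\frac12,1)$ for linear volatility or cubic payoffs. Friz, Salkeld and Wagenhofer [FSW] proved it for polynomial payoffs and showed that it is optimal.
- Bonesini, Jacquier and Pannier [BJP] proved it for $C^5$ payoffs of a driftless log-price with exactly sampled volatility. They suggested extending the analysis to general Volterra equations.
- Alfonsi and Kebaier [AK] proved it for Gaussian mean-reverting volatility, allowing a drift, for polynomial payoffs of the log-price.

For nonlinear equations with *nonsingular* kernels, order one is due to Bras and Fukasawa [BF] and Dai, Yin and Jin [DYJ].

For singular kernels and general state-dependent noise, I know of no weak rate for the Euler scheme beyond that implied by the strong rate. I also know of no error expansion, even in the rough Bergomi model, where extrapolation has been used on the basis of a conjecture [BBT].

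### 1.2 Setting

Fix $H\in(0,\frac12)$. By scaling, take the time horizon to be $1$. Let $Z^0_t=t$, let $Z^1,\dots,Z^m$ be independent Brownian motions, and put $k_a(t)=t^a1_{t>0}$. For $1\le i\le d$, fix exponents
$$a_{i0}\in[2H-1,0],\qquad a_{ij}\in[H-\tfrac12,0]\quad(j\ge1).$$
For an adapted matrix-valued process $v$, write
$$\mathcal K[v]^i_t=\sum_{j=0}^m\int_0^1k_{a_{ij}}(t-s)\,v_{ij}(s)\,dZ^j_s .$$
Let $h=1/n$ and $\eta(s)=h\lfloor s/h\rfloor$. The equation and its Euler scheme are
$$X=x_0+\mathcal K[\sigma(X)],\qquad X^n=x_0+\mathcal K[\sigma(X^n_{\eta(\cdot)})].$$
This is the scheme of [FSW, BJP, AK] in their respective models. A path requires $n$ Gaussian vectors of dimension $O(n)$, so it costs $O(n^3)$ operations.

**Standing assumption.** The coordinates split as $x=(x',x'')$, where $x''$ may be absent. The function $\sigma$ is smooth and depends only on $x'$.

- In the rows of $x'$, all derivatives of $\sigma$ of order at least one are bounded.
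- In the rows of $x''$, $\sigma$ and all its derivatives are *moderate*.

Moderate means of polynomial growth. If the entries $\sigma_{ij}$ with $j\ge1$ in the rows of $x'$ are bounded, exponential growth is also allowed.

This covers all smooth equations with bounded derivatives. With $x''$ the log-price, it covers the rough Bergomi, rough Stein–Stein and quadratic rough Heston models (the last with a positive variance floor), with drift and any correlation. The functions $t$ and $t^{2H}$ can be included as coordinates.

Say that *the rough noise is additive* if every nonconstant $\sigma_{ij}$ has $a_{ij}=0$ when $j\ge1$, and $a_{i0}\ge H-\frac12$ when $j=0$. Put
$$\gamma_*=\begin{cases}3H+\frac12&\text{if the rough noise is additive},\\ 4H&\text{otherwise},\end{cases}\qquad
\varepsilon_n=\begin{cases}n^{-\min(\gamma_*,1)}&\text{if }\gamma_*\ne1,\\ n^{-1}\log n&\text{if }\gamma_*=1.\end{cases}$$

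Let $\Lambda$ be the locally finite set of finite sums, including $0$, of the numbers
$$1,\qquad 1+a_{ij}\quad(j\ge0),\qquad 1+a_{ij}+a_{i'j}\quad(j\ge1).$$
Call the exponents *nonresonant* if no nonempty sum of nonzero $a_{ij}$, with repetitions allowed, is an integer. In the usual case $a_{ij}\in\{0,H-\frac12,2H-1\}$, we have $\Lambda\subset\mathbb N_0+2H\mathbb N_0+(H+\frac12)\mathbb N_0$, and every irrational $H$ is nonresonant.

A pair $(\gamma,k)\in\Lambda\times\mathbb N_0$ is *admissible* if $n^{-\gamma}\log^kn=O(\varepsilon_n)$. In the nonresonant case we also require $k=0$. For $R\ge1$, put $K=2\lceil2(R+1)/H\rceil$, and let $\Sigma_R$ be the set of admissible pairs with $\gamma\le R$ and $k\le K$.

### 1.3 New results

**Theorem 1 (expansion).** Let $f$ be smooth, with all derivatives of polynomial growth. There are numbers $c_{\gamma,k}$ such that, for every $R\ge1$,
$$\mathbb Ef(X^n_1)=\mathbb Ef(X_1)+\sum_{(\gamma,k)\in\Sigma_R}c_{\gamma,k}\,n^{-\gamma}\log^kn+O(n^{-R}).\tag{1.1}$$
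In particular, the weak error is $O(\varepsilon_n)$. For given $R$, the coefficients and the implied constant are bounded in terms of finitely many of the growth bounds on $\sigma$, $f$ and their derivatives, and linearly in those on $f$.

**Theorem 2 (densities and measurable payoffs).** Let $I\subset\{1,\dots,d\}$, and suppose that $a_{ij}=a_i$ does not depend on $j$ for $i\in I$. Let $\underline\sigma(x')$ be the least eigenvalue of $(\sum_{j\ge1}\sigma_{ij}\sigma_{i'j})_{i,i'\in I}$. Suppose that $\underline\sigma>0$ and that $1/\underline\sigma$ is moderate. Then $(X^{n,i}_1)_{i\in I}$ and $(X^i_1)_{i\in I}$ have densities $\varrho_n$ and $\varrho$, and for every $R\ge1$,
$$\varrho_n=\varrho+\sum_{(\gamma,k)\in\Sigma_R}\varrho_{\gamma,k}\,n^{-\gamma}\log^kn+O(n^{-R})\quad\text{in the Schwartz space }\mathcal S(\mathbb R^I).$$
Hence (1.1) holds for every measurable $f$ of polynomial growth depending only on these coordinates, and the total variation distance between the two laws is $O(\varepsilon_n)$.

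For example, this applies to puts and digitals in the rough Bergomi and quadratic rough Heston models, including correlation $\pm1$.

**Theorem 3 (sharpness).** Let $H\le\frac14$ and consider the scalar equation
$$V_t=v_0+\nu\int_0^t(t-s)^{H-1/2}\varsigma(V_s)\,dW_s ,$$
where $\varsigma$ is smooth with bounded derivatives and $\varsigma(v_0)\varsigma'(v_0)\ne0$. Let $g$ be smooth with derivatives of polynomial growth, and let $g'''(v_0)\ne0$. For all sufficiently small $\nu\ne0$, the Euler errors for $\mathbb Eg(V_1)$ and for $\mathbb E\int_0^1g(V_t)\,dt$ are asymptotic to nonzero multiples of $n^{-4H}$ if $H<\frac14$, and of $n^{-1}\log n$ if $H=\frac14$.

Section 8 shows that the same loss occurs for put prices. So the weak order of the Euler scheme does tend to zero with $H$. The expansion removes this obstruction.

**Corollary 4 (arbitrary order).** For $R\ge1$, define weights by
$$\sum_jw_jz^j=\prod_{\gamma\in\Lambda,\ 0<\gamma\le R}\Big(\frac{z-2^{-\gamma}}{1-2^{-\gamma}}\Big)^{K+1}.$$
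For $f$ as in Theorem 1 or 2,
$$\sum_jw_j\,\mathbb Ef(X_1^{2^jn})=\mathbb Ef(X_1)+O(n^{-R}).$$
Consequently, for every $H$ and $R$, root mean square error $\epsilon$ can be achieved at cost $O(\epsilon^{-2-3/R})$.

*Proof.* The weights sum to $1$ and annihilate each term of the sum in (1.1). Use $O(\epsilon^{-2})$ samples and $n\asymp\epsilon^{-1/R}$. ∎

These results require smooth coefficients, whereas [BJP] needs only a $C^3$ volatility function in its setting. The square-root coefficient of rough Heston is not covered. The constants are not uniform as $H\to0$.

### 1.4 Method

We introduce a second scale $\delta\gg h$. Up to an error $O(\delta^{NH})$, with $N$ arbitrary, $\mathbb Ef(X_1^n)$ is a sum of deterministic integrals indexed by graphs (Sections 2–3). Each integral has an expansion in $n$ (Section 4), whose first terms vanish (Section 5). The coefficients depend on $\delta$, but we never need to compute them: comparing neighbouring scales shows that they converge (Section 6).

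Gaussian integration by parts produces related integrals for polynomial payoffs in [G, FSW]. Section 4 is in the spirit of distributional asymptotics [EK], and Section 6 is a Campanato-type iteration. The use of interpolation to pass to densities is in the spirit of [BC].

## 2. Interpolation with a coarse process

For $p\ge2$, the Burkholder–Davis–Gundy and Minkowski inequalities give
$$\|\mathcal K[v]_t\|_p^2\le C\int_0^t(t-s)^{2H-1}\Big(\|v_{\cdot0}(s)\|_p^2+p\sum_{j\ge1}\|v_{\cdot j}(s)\|_p^2\Big)ds,\tag{2.1}$$
$$\|\mathcal K[v]_t-\mathcal K[v]_s\|_p\le C_p|t-s|^H\sup_r\|v(r)\|_p.\tag{2.2}$$
Here $C$ is independent of $p$, and $v$ may be Hilbert-valued. By "Gronwall" we mean that a bounded $u\ge0$ with
$$u(t)\le A+C\int_0^t(t-s)^{2H-1}\sup_{r\le s}u(r)\,ds$$
satisfies $u\le C'A$. To see this, use the norm $\sup_te^{-bt}u(t)$ with $b$ large. In the usual way, these facts give existence and uniqueness of $X$, and $X_1^n\to X_1$ in every $L^p$.

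Fix $0\le\chi\in C_c^\infty((0,2))$ with $\sum_{l\in\mathbb Z}\chi(\cdot-l)=1$. Let $h\le\delta\le1$ and $\chi_l(s)=\chi(s/\delta-l)$. Extend paths to negative times by their initial value, and set
$$\pi_ly=\delta^{-1}\int\chi_{l-2}(r)\,y_r\,dr,\qquad \Delta_{l,s}y=y_{\eta(s)}-\pi_ly .$$
The average $\pi_ly$ uses only times before $l\delta$, while $\chi_l$ vanishes before $l\delta$. Sums over $l$ run over $-1\le l<1/\delta$.

For $\lambda\in[0,1]$, define
$$U^\lambda=x_0+\mathcal K[v^\lambda],\qquad v^\lambda(s)=\sum_l\chi_l(s)\,\sigma\big(\pi_lU^\lambda+\lambda\Delta_{l,s}U^\lambda\big).\tag{2.3}$$
Then $U^1=X^n$, and $U^0$ does not depend on $n$.

Equation (2.3) is an explicit finite recursion for the grid values and the averages of $U^\lambda$, taken in time order. Its coefficients are integrals of deterministic functions against $Z$. In particular $U^\lambda$ is smooth in $\lambda$, and we may differentiate under $\mathcal K$. Below, constants are independent of $n$, $\delta$ and $\lambda$.

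**Lemma 5.** For all $k\ge0$ and $p\ge 2$,
$$\sup_t\big(\|\partial_\lambda^kU^\lambda_t\|_p+\|\partial_\lambda^kv^\lambda(t)\|_p\big)=O(\delta^{kH}).$$

*Proof.* Let $k=0$. Inequality (2.1) and Gronwall bound the $x'$ coordinates in $L^p$. If their Brownian coefficients are bounded, the bound is $C\sqrt p$, which gives all exponential moments. The argument of $\sigma$ in (2.3) is an average of values of $U^\lambda$. Hence every moderate function of it is bounded in every $L^p$. This also bounds the $x''$ coordinates.

For $k\ge1$, the $k$th derivative of that argument is
$$(1-\lambda)\pi_l\partial^k_\lambda U^\lambda+\lambda\,\partial_\lambda^kU^\lambda_{\eta(s)}+k\,\Delta_{l,s}\partial_\lambda^{k-1}U^\lambda .$$
If $\chi_l(s)\ne0$, the times involved in $\Delta_{l,s}$ differ by at most $5\delta$. By (2.2) and induction, the last term is therefore $O(\delta^{kH})$ in every $L^p$. The chain rule and Hölder's inequality give, in the rows of $x'$,
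$$\|\partial_\lambda^kv^\lambda(s)\|_p\le C\sup_{r\le s}\|\partial^k_\lambda(U^\lambda_r)'\|_p+C\delta^{kH}.$$
Apply (2.1) and Gronwall. The rows of $x''$ then follow from the chain rule, Hölder's inequality and (2.1). ∎

Write $[\lambda^k]$ for the $k$th Taylor coefficient at $\lambda=0$. Lemma 5 and Taylor's formula give
$$\mathbb Ef(X_1^n)=\sum_{k<N}\mathbb E\,[\lambda^k]f(U_1^\lambda)+O(\delta^{NH}).\tag{2.4}$$

## 3. Reduction to graph integrals

A *graph* $\Gamma$ will be a finite directed acyclic multigraph on $V\cup\{*\}$, with no edge leaving $*$. Each edge $e$ carries an exponent $a_e$, and every $v\in V$ satisfies two conditions.

**(G1)** The vertex $v$ has no outgoing edge, or one with exponent $a_{ij}$, or two with exponents $a_{ij},a_{i'j}$ where $j\ge1$. In particular, its outgoing exponents sum to at least $2H-1$.

**(G2)** If $v$ has an incoming edge, its outgoing exponents sum to at least $\gamma_*-2H-1$.

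Condition (G2) is automatic when $\gamma_*=4H$. For $\varphi(t)=c\prod_{v\in V}\varphi_v(t_v)$, with $\varphi_v\in C_b^\infty(\mathbb R)$, define
$$J_n(\Gamma,\varphi)=\int_{[0,1]^V}\varphi(t)\prod_{e=(v\to w)}k_{a_e}\big(\eta(t_w)-t_v\big)\,dt,\qquad t_*=1.$$

**Proposition 6.** Fix $N$. There is $C_0$ such that, for each $\delta\in(0,1]$, there is a list of $O(\delta^{-C_0})$ pairs $(\Gamma,\varphi)$, **independent of $n$**, with
$$\mathbb Ef(X_1^n)=\sum_{(\Gamma,\varphi)}J_n(\Gamma,\varphi)+O(\delta^{NH})\qquad\text{for all }n\ge1/\delta .$$
Each pair has $|V|\le2N$ and $\|\varphi\|_{C^M}=O(\delta^{-C_0-M})$ for every $M$.

*Proof.* **Step 1: coarse variables.** Add an index $*$, larger than every $l$, and put $\pi_*y=y_1$. Let $\mathcal G_l=\mathcal F_{\max(l\delta,0)}$ and $\mathcal G_*=\mathcal F_1$. Applying $\pi_l$ to a Volterra integral replaces its kernel $k_a(t-s)$ by
$$\kappa_{a,l}(s)=\delta^{-1}\int_0^\infty\chi_{l-2}(s+u)\,u^a\,du\quad(l\ne*),\qquad\kappa_{a,*}(s)=k_a(1-s).$$
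For $l\ne*$, this function is smooth and vanishes for $s\ge l\delta$, and its $M$th derivative is $O(\delta^{-1-M})$.

For $l<l'$, set
$$\xi^{ij}_{l'l}=\int_0^1\kappa_{a_{ij},l'}(s)\chi_l(s)\,dZ^j_s .$$
These $O(\delta^{-2})$ variables are jointly Gaussian, and constant for $j=0$. Treating $\xi$ and new variables $z$ as free, define smooth functions $Y_{l'}(\xi,z)$ recursively by
$$Y^i_{l'}=x_0^i+z^i_{l'}+\sum_{l<l'}\sum_j\sigma_{ij}(Y_l)\,\xi^{ij}_{l'l}.\tag{3.1}$$
Put
$$w^\lambda(s)=\sum_l\chi_l(s)\big\{\sigma(\pi_lU^\lambda+\lambda\Delta_{l,s}U^\lambda)-\sigma(\pi_lU^\lambda)\big\},\qquad z^\lambda_l=\pi_l\mathcal K[w^\lambda].$$
Then $z^0=0$, and (2.3) gives
$$U^\lambda=x_0+\mathcal K[w^\lambda]+\mathcal K\Big[\sum_l\chi_l\,\sigma(\pi_lU^\lambda)\Big],\qquad\pi_lU^\lambda=Y_l(\xi,z^\lambda).\tag{3.2}$$

In this proof, $g$ denotes a coordinate function, $f$, or a derivative of any order $\geq 0$ of some $\sigma_{ij}$. A *coarse factor* is a partial derivative $\partial^\beta(g\circ Y_l)$ in $(\xi,z)$, evaluated at the random vector $\xi$ and at $z=0$. It is $\mathcal G_l$-measurable and does not depend on $n$.

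For fixed $|\beta|$, coarse factors are bounded in every $L^p$, uniformly in $\delta$ and in all indices. For $\beta=0$, this follows from the moment bounds in the proof of Lemma 5. For $\beta\ne0$, differentiating (3.1) gives
$$\partial^\beta Y_{l'}=\pi_{l'}\mathcal K\Big[\sum_l\chi_l\,\partial^\beta(\sigma\circ Y_l)\Big]+r_{l'}.$$
Here $r_{l'}$ consists of at most $|\beta|$ terms, each a constant or a coarse factor of lower order. The integrand is adapted, and $\partial^\beta(\sigma\circ Y_l)$ equals $\nabla\sigma(Y_l)\partial^\beta Y_l'$ plus products of lower-order factors. Induction on $|\beta|$, (2.1) and Gronwall give the bound for $x'$. Hölder's inequality and (2.1) then give it for $x''$ and for all coarse factors.

**Step 2: trees.** Define a *tree* recursively as a process
$$T(t)=\int_0^1k_{a_{ij}}(t-s)\,\chi_l(s)\prod_{r=1}^qT_r(\eta(s))\,dZ^j_s .$$
Here $q\ge0$, the $T_r$ are trees, and $q=0$ if $\sigma_{ij}$ is constant. The integrals occurring in $T$ are its *nodes*.

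A *monomial* is a product of a bounded constant and boundedly many coarse factors and variables $\pi_lT$. A *short sum* is a sum of $O(\delta^{-C})$ terms whose list is independent of $n$; thus $n$ enters only through $\eta$. We claim that, for each $k$:

- **(a)** $[\lambda^k]z_l^\lambda$ and $[\lambda^k]g(\pi_lU^\lambda)$ are short sums of $\mathcal G_l$-measurable monomials with at most $2k$ nodes.
- **(b)** Each coordinate of $[\lambda^k](U^\lambda_t-x_0)$ is a short sum of terms $A\,T(t)$ with at most $2k+1$ nodes in all. In each term there is a deterministic time $\tau$ such that $A$ is an $\mathcal F_\tau$-measurable monomial and $T$ vanishes up to time $\tau$.

For $k=0$, this follows from (3.2). For $k\ge1$, Taylor's formula writes $[\lambda^k]w^\lambda(s)$ as a combination of coordinates of products
$$\chi_l(s)\,[\lambda^{k_0}]\nabla^q\sigma(\pi_lU^\lambda)\prod_{r=1}^q[\lambda^{k_r}]\Delta_{l,s}U^\lambda,\qquad q\ge1,\quad k_0+\sum_{r=1}^q(k_r+1)=k .$$
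All orders $k_0,\dots,k_q$ are less than $k$. Substituting (a) and (b) gives terms $A\,\chi_l(s)\prod T_r(\eta(s))$ with at most
$$2k_0+\sum_{r=1}^q(2k_r+1)\le2k-1$$
nodes. Let $\tau$ be the largest of $0$, $l\delta$ and the times attached to the $T_r$. Then $A$ is $\mathcal F_\tau$-measurable and the remaining factor vanishes before $\tau$. So $A$ can be taken outside the Itô integral.

Thus $[\lambda^k]\mathcal K[w^\lambda]$ has the form (b), with at most $2k$ nodes. Each term $AT$ is adapted, so applying $\pi_l$ proves (a) for $z_l^\lambda$. The chain rule for $g(Y_l(\xi,z^\lambda))$, which involves only $z_{l'}$ with $l'\le l$, proves the rest of (a). The first identity in (3.2) now gives (b).

**Step 3: expectations.** By (a) with $l=*$ and $g=f$, the sum in (2.4) is a short sum of terms
$$\mathbb E\Big[G(\xi)\prod_r\pi_{l_r}T_r\Big]$$
with at most $2N$ nodes. All derivatives of $G$ at $\xi$ are bounded in every $L^p$.

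Split the integral at each node over the $n$ grid cells. On a cell, the factors $T_r(\eta(s))$ are constant and measurable at its left endpoint. The product of trees therefore becomes a sum, over assignments of cells to nodes, of ordinary products $\prod_v\zeta_v$. Each $\zeta_v$ is the integral of a deterministic function over the cell of $v$.

The $\zeta_v$ with $j=0$ are constants. For the others, Gaussian integration by parts gives
$$\mathbb E\Big[G(\xi)\prod_v\zeta_v\Big]=\sum_{\mathcal P}\prod_{\{v,v'\}\in\mathcal P}\mathbb E[\zeta_v\zeta_{v'}]\ \mathbb E\Big[\prod_{v\text{ unpaired}}\Big(\sum_\alpha\mathbb E[\zeta_v\xi_\alpha]\,\partial_\alpha\Big)G(\xi)\Big],$$
where $\mathcal P$ runs over partial pairings. Each covariance is an integral over one cell, and vanishes unless the Brownian indices agree.

Summing over the cells again produces graph integrals, with the following ingredients.

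- The vertices are the drift nodes, the pairs, and the unpaired Brownian nodes.
- The kernel from a node to its parent gives an edge.
- Each factor $\kappa_{a,*}$ gives an edge to $*$.
- The factors $\chi_l$ and $\kappa_{a,l}$ with $l\ne*$, and the constant $\mathbb E\,\partial^\beta G(\xi)$, form $\varphi$.

A directed cycle makes the integrand zero, because an edge $v\to w$ forces $t_v<t_w$. Condition (G1) holds by construction. A vertex with an incoming edge contains a node with nonconstant $\sigma_{ij}$, which gives (G2) in the additive case. Finally, $\varphi$ has boundedly many factors, and each derivative costs a factor $O(\delta^{-1})$. ∎

## 4. Expansion of graph integrals

We first prove a lemma on lattice sums. Write $y=(g,u)\in\mathcal O=[0,\infty)^q\times[0,\infty)^r$. Let $\mu$ be a finite, compactly supported measure on $[0,\infty)^r$. Let $(\ell_e)_{e\in E}$ be finitely many linear forms with nonnegative coefficients, and let $a_e<0$. Assume that
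$$\int\prod_e\ell_e(0,u)^{a_e}\,\mu(du)<\infty.$$
This condition survives the deletion of any of the forms. For real $h>0$, define
$$S(\psi,h)=\sum_{g\in\mathbb N_0^q}\int\psi(hg,hu)\prod_e\ell_e(g,u)^{a_e}\,\mu(du).$$
For $B\subset\{1,\dots,q\}$, let $E(B)$ index the forms involving some $g_i$ with $i\in B$. Put $\deg B=|B|+\sum_{e\in E(B)}a_e$.

**Lemma 7.** Let $M\ge-q$ be an integer. For $\psi\in C^\infty(\mathcal O)$ supported in a fixed ball, and for $0<h\le1$,
$$S(\psi,h)=\sum_{\gamma\le M}\sum_{k\le q}c_{\gamma,k}\,h^\gamma\log^kh+O(h^M),\qquad\gamma\in\bigcup_B(\mathbb N_0-\deg B).$$
The coefficients and the implied constant are at most $C\|\psi\|_{C^{M+2q}}$. If no nonempty subsum of the $a_e$ is an integer, only $k=0$ occurs.

*Proof.* Since $\ell_e(g,u)\ge\ell_e(0,u)$, for all $h>0$ we have
$$|S(\psi,h)|\le C(1+h^{-q})\|\psi\|_\infty.\tag{4.1}$$
This settles $M=-q$, so assume $M>-q$. We induct on $q$. The case $q=0$ is Taylor's formula.

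**Case 1: some $g_i$ occurs in no form.** Put $P=M+q$. For smooth compactly supported $F$, the Euler–Maclaurin formula gives
$$\sum_{j\ge0}F(hj)=h^{-1}\int_0^\infty F+\sum_{k=0}^{P-2}b_kh^kF^{(k)}(0)+O\Big(h^{P-1}\int_0^\infty|F^{(P)}|\Big),$$
with universal constants $b_k$. Apply it in the variable $g_i$. After summation over the other variables, the remainder is $O(h^M\|\psi\|_{C^P})$.

The other terms are $h^k$ times sums with $q-1$ lattice variables, for $-1\le k\le P-2$. Expand each to order $M-k$ by induction. This uses at most $M+2q-1$ derivatives of $\psi$. In the result, logarithmic powers are at most $q-1$, and only sets $B\ni i$ are needed.

From now on, assume that every $g_i$ occurs in some form.

**Case 2: $\psi$ vanishes on a fixed neighbourhood of $0$.** By a partition of unity, we may assume that one coordinate is bounded below on the support of $\psi$. If it is a $u$ coordinate, then $S(\psi,h)=0$ for small $h$, and (4.1) suffices.

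If it is $g_i$, then $\tilde\psi=\psi\prod_{e\in E(\{i\})}\ell_e^{a_e}$ is smooth. By homogeneity,
$$S(\psi,h)=h^{-\sum_{e\in E(\{i\})}a_e}\,\tilde S(\tilde\psi,h),$$
where $\tilde S$ omits these forms. Case 1 applies to $\tilde S$. We obtain the claim with logarithmic powers at most $q-1$ and with only nonempty sets $B$. Under the last hypothesis of the lemma, none of the resulting exponents is an integer, because $E(B)\ne\emptyset$.

**Case 3: general $\psi$.** Put $P=M+2q$. Fix $\theta\in C_c^\infty$ equal to $1$ on a centred ball containing the support of $\psi$. Write
$$\psi=\theta\sum_{|\beta|<P}\frac{\partial^\beta\psi(0)}{\beta!}\,y^\beta+\psi^\sharp .$$

The function $\psi^\sharp$ vanishes to order $P$ at $0$. A dyadic partition of unity gives $\psi^\sharp(y)=\sum_{j\ge0}\psi_j(2^jy)$, where the $\psi_j$ are supported in a fixed annulus and
$$\|\psi_j\|_{C^P}\le C2^{-jP}\|\psi\|_{C^P}.$$
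Thus $S(\psi^\sharp,h)=\sum_jS(\psi_j,2^jh)$. Replace every summand by its expansion from Case 2. Up to the factor $C\|\psi\|_{C^P}$, the errors are as follows.

- The indices with $2^jh\le1$ contribute at most $\sum_j2^{-jP}(2^jh)^M=O(h^M)$.
- If $2^jh>1$, both the summand and its expansion are $O(2^{-jP}(2^jh)^{P-1/2})$, by (4.1) and $\gamma\le M<P$. These indices contribute $O(h^P)$.

Since $\gamma<P$, the sum over $j$ of the expansions converges coefficientwise. This proves the claim for $\psi^\sharp$.

It remains to treat the finitely many fixed functions $\theta y^\beta$. Put $F(h)=S(y^\beta\,y\cdot\nabla\theta,h)$. Then $(h\partial_h-|\beta|)S(\theta y^\beta,h)=F(h)$, so
$$S(\theta y^\beta,h)=h^{|\beta|}\Big(S(\theta y^\beta,1)-\int_h^1s^{-|\beta|-1}F(s)\,ds\Big).$$
Expand $F$ by Case 2 to an order $M'>\max(M,|\beta|)$, and integrate. For the remainder, write $\int_h^1=\int_0^1-\int_0^h$; it contributes a multiple of $h^{|\beta|}$ plus $O(h^{M'})$.

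The only new exponent is $|\beta|$, which corresponds to $B=\emptyset$. A logarithmic power increases, by one, only when $\gamma=|\beta|$. Under the last hypothesis of the lemma, Case 2 excludes this. ∎

**Proposition 8.** For every graph, every integer $M\ge0$ and all $n\ge2|V|$,
$$J_n(\Gamma,\varphi)=\sum_{\gamma\in\Lambda,\ \gamma\le M}\ \sum_{k\le|V|}c_{\gamma,k}(\Gamma,\varphi)\,n^{-\gamma}\log^kn+O\big(n^{-M}\|\varphi\|_{C^{M+2|V|}}\big).$$
In the nonresonant case, only $k=0$ occurs.

*Proof.* Write $t_v=h(m_v+1-u_v)$, with $m_v\in\{0,\dots,n-1\}$ and $u_v\in(0,1]$. Split the sum over $(m_v)$ according to the level sets $V_1,\dots,V_q$ of $v\mapsto m_v$, with values $m^{(1)}<\dots<m^{(q)}$. Put $V_{q+1}=\{*\}$ and $m^{(q+1)}=n$. Only configurations in which every edge goes to a strictly higher level contribute.

Introduce the gaps $g_0=m^{(1)}$ and $g_i=m^{(i+1)}-m^{(i)}-1$ for $1\le i\le q$. They range over the nonnegative integers with sum $n-q$. Set $u_0=1$. For $v\in V_i$ and an edge $e$ from $v$ to $w\in V_{i'}$,
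$$t_v=h(g_0+\dots+g_{i-1}+iu_0-u_v),$$
$$\eta(t_w)-t_v=h\ell_e,\qquad\ell_e=g_i+\dots+g_{i'-1}+(i'-i-1)u_0+u_v .$$
Let $\mu$ be the unit mass at $u_0=1$ times Lebesgue measure on $[0,1]^V$. By (G1), $\prod_e\ell_e(0,u)^{a_e}\le\prod_vu_v^{2H-1}$, which is $\mu$-integrable. Edges with $a_e=0$ may now be omitted.

We have $\frac12\le\sum_ihg_i\le1$. Insert a fixed smooth partition of unity in $(hg_0,\dots,hg_q)$ whose $b$th member is compactly supported in $\{hg_b\ge c\}$, for some $c>0$. In that piece, substitute
$$hg_b=1-q\,hu_0-\sum_{i\ne b}hg_i .$$
The remaining $q$ gaps range freely over $\mathbb N_0$, since the cutoff enforces $g_b>0$. The factors $(h\ell_e)^{a_e}$ involving $g_b$ are smooth on its support. Absorb them, the cutoff and $\varphi$ into one function $\psi(hg,hu)$, cut off for large $hu$. Then $\psi$ is independent of $n$, and $\|\psi\|_{C^P}\le C_P\|\varphi\|_{C^P}$ for all $P$.

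The piece equals $h^{|V|+\sum_{e\in E}a_e}S(\psi,h)$, where $E$ indexes the forms not involving $g_b$. The power of $h$ is nonnegative. Lemma 7 gives the stated remainder, with exponents in
$$\sum_{v\in V}\Big(1+\sum_{e\in E\setminus E(B),\ e\text{ leaves }v}a_e\Big)-|B|+\mathbb N_0 .$$
By (G1), each bracket is a generator of $\Lambda$. If $i\in B\cup\{b\}$ and $i\ge1$, every edge leaving $V_i$ involves $g_i$, so the brackets of the vertices in $V_i$ equal $1$. There are at least $|B|$ such indices $i$. Hence the exponents belong to $\Lambda$. ∎

## 5. The first terms vanish

Let $J_\infty$ be the graph integral with $\eta$ replaced by the identity.

**Proposition 9.** For fixed $\Gamma$ and $\varphi$, we have $J_n-J_\infty=O(\varepsilon_n)$.

*Proof.* Take $c=1$ in $\varphi$. Label $V=\{1,\dots,r\}$ so that edges increase the label, with $*$ last, and put $\tau_*=1$. We integrate out the vertices in order. Set $\Psi_0=1$ and
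$$B_w(s,\tau)=\prod_{e=(w\to z)}k_{a_e}(\tau_z-s),$$
$$\Psi_w(\tau)=\int_0^1\varphi_w(s)\,B_w(s,\tau)\,\Psi_{w-1}(s,\tau)\,ds,\qquad\tau=(\tau_{w+1},\dots,\tau_r)\in[0,1]^{r-w}.$$
Define $\Psi^n_w$ in the same way, with $\Psi^n_{w-1}(\eta(s),\tau)$ in the integrand. Then $J_\infty=\Psi_r$ and $J_n=\Psi_r^n$.

By (G1),
$$B_w(s,\tau)\le\sum_{z>w}|\tau_z-s|^{2H-1}.\tag{5.1}$$
Translations are continuous in $L^1$ and $L^2$, so $\tau\mapsto B_w(\cdot,\tau)$ is continuous into $L^1$. Hence every $\Psi_w$ is continuous. We shall also use that, for nonnegative decreasing $F_1,F_2$ and $y_1,y_2\in[0,1]$,
$$\int_0^1F_1(|s-y_1|)\,F_2(|s-y_2|)\,ds\le4\int_0^1F_1F_2 .\tag{5.2}$$
This follows by replacing both distances by the smaller one.

**Claim.** Let $\emptyset\ne A\subset\{w+1,\dots,r\}$. Suppose that $\tau_A=\{\tau_z:z\in A\}$ is at distance at least $\rho>0$ from $\{\tau_z:z\notin A\}\cup\{0,1\}$. Then, for constants $c_w,C_w>0$,
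$$|\Psi_w(\tau+\epsilon1_A)-\Psi_w(\tau)|\le C_w|\epsilon|\,\rho^{2H-1}\qquad\text{for }|\epsilon|\le c_w\rho.\tag{5.3}$$

We induct on $w$; the case $w=0$ is trivial. Let $\theta(s)$ equal $1$ when $\operatorname{dist}(s,\tau_A)\le\rho/3$, equal $0$ when this distance is at least $2\rho/3$, and be affine in the distance in between. In the integral for $\Psi_w(\tau+\epsilon1_A)$, substitute $s+\epsilon\theta(s)$ for $s$. For small $c_w$, this is a bi-Lipschitz bijection of $[0,1]$. Compare the factors of the new integrand with those of $\Psi_w(\tau)$.

- The factor $\varphi_w$ changes by $O(|\epsilon|)$.
- The argument $\tau_z-s$ of a kernel changes by $\epsilon(1_{z\in A}-\theta(s))$, which is zero when $|\tau_z-s|<\rho/3$. Also $|\theta'|\le3/\rho$, and $\theta'$ is supported within distance $\rho$ of $\tau_A$. So the relative changes of $B_w$ and of the Jacobian are at most $C|\epsilon|\sum_z(\rho+|\tau_z-s|)^{-1}$. By (5.1) and (5.2), they contribute at most
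$$C|\epsilon|\int_0^1\frac{u^{2H-1}}{\rho+u}\,du\le C|\epsilon|\rho^{2H-1}.$$
- In $\Psi_{w-1}$, first shift the variables in $A\cup\{w\}$ by $\epsilon\theta(s)$, and then those in $A$ by $\epsilon(1-\theta(s))$. Whenever one of these shifts is nonzero, the shifted set is at distance at least $\rho/3$ from the other variables and from $\{0,1\}$. By induction, the total change is $O(|\epsilon|\rho^{2H-1})$.

This proves the claim.

Apply (5.3) to $\Psi_{w-1}$ with $A=\{w\}$. The continuous function $s\mapsto\Psi_{w-1}(s,\tau)$ is locally Lipschitz away from the finite set $\mathcal Y=\{0,1,\tau_{w+1},\dots,\tau_r\}$, with derivative bounded by $C\sum_{y\in\mathcal Y}|s-y|^{2H-1}$. Integrating gives
$$|\Psi_{w-1}(s,\tau)-\Psi_{w-1}(\eta(s),\tau)|\le Ch\sum_{y\in\mathcal Y}(h+|s-y|)^{2H-1}.$$
If $w$ has no incoming edge, the left side is zero. Otherwise (G2) gives (5.1) with exponent $\gamma_*-2H-1$. Using (5.2), we obtain
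$$\|\Psi_w^n-\Psi_w\|_\infty\le C\|\Psi^n_{w-1}-\Psi_{w-1}\|_\infty+Ch\int_0^1u^{\gamma_*-2H-1}(h+u)^{2H-1}du .$$
The last term is $O\big(h^{\gamma_*}+h\int_h^1u^{\gamma_*-2}du\big)=O(\varepsilon_n)$. Induction on $w$ finishes the proof. ∎

Asymptotic expansions in the functions $n^{-\gamma}\log^kn$ are unique. Therefore, for $M\ge2$, **only the constant term and admissible pairs occur in Proposition 8.**

## 6. Proof of Theorem 1

We use the following elementary fact.

**(E)** Let $\mathcal V$ be spanned by functions $n^{-\gamma}\log^kn$, for finitely many $\gamma$ and $0\le k\le k_\gamma\le K$, and let $D=\dim\mathcal V$. For $P\in\mathcal V$ and $L\ge2$, the coefficient of $n^{-\gamma}\log^kn$ in $P$ is a linear combination of $P(L),P(2L),\dots,P(2^{D-1}L)$. The weights are independent of $P$ and are $O(L^\gamma\log^KL)$.

Indeed, $j\mapsto P(2^jL)$ is a combination of the sequences $2^{-\gamma j}j^k$. These form a basis of solutions of a linear recurrence of order $D$, so their coefficients are fixed combinations of the first $D$ values. Substituting $j=\log_2(n/L)$ gives (E).

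Put $R'=R+1$ and $N=\lceil2R'/H\rceil$, so that $K=2N$. For $L\ge4N$, apply Proposition 6 with $\delta=L^{-1/2}$. Its error is $O(L^{-R'})$. Expand each graph integral to a fixed integer order $M\ge2(C_0+2N+R')$. For $n\ge L$, the remainders sum to
$$O\big(\delta^{-2C_0-M-4N}n^{-M}\big)=O\big(L^{C_0+2N-M/2}\big)=O(L^{-R'}).$$

Let $\mathcal V$ be spanned by $1$ and the admissible functions $n^{-\gamma}\log^kn$ with $\gamma\le M$ and $k\le K$. This space does not depend on $L$. We have found $P_L\in\mathcal V$ such that
$$\sup_{n\ge L}\big|\mathbb Ef(X_1^n)-P_L(n)\big|\le CL^{-R'}.\tag{6.1}$$

Let $c_{\gamma,k}(L)$ be the coefficients of $P_L$, and let $L$ run through powers of $2$. Since $\mathbb Ef(X_1^n)$ is bounded, (E) and (6.1) bound the coefficients for the first such $L$. Applying (E) to $P_{2L}-P_L$ gives
$$|c_{\gamma,k}(2L)-c_{\gamma,k}(L)|\le CL^{\gamma-R'}\log^KL .$$
Summing over dyadic $L$ has two consequences.

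- If $\gamma<R'$, then $c_{\gamma,k}(L)$ converges to a limit $c_{\gamma,k}$, with error $O(L^{\gamma-R'}\log^KL)$.
- If $\gamma\ge R'$, then $c_{\gamma,k}(L)=O(L^{\gamma-R'}\log^{K+1}L)$.

Choose $L\le n<2L$ in (6.1). We get
$$\mathbb Ef(X_1^n)=\sum_{\gamma<R',\ k}c_{\gamma,k}\,n^{-\gamma}\log^kn+O\big(n^{-R'}\log^{2K+1}n\big).$$
The constant term is $\mathbb Ef(X_1)$, by strong convergence. The remainder and the terms with $\gamma>R$ are $O(n^{-R})$. By uniqueness of expansions, the coefficients do not depend on $R$.

Every estimate used finitely many of the bounds on $\sigma$ and $f$, and was linear in those on $f$. ∎

## 7. Proof of Theorem 2

**Lemma 10.** Let $(u_n)$ be bounded in a Schwartz space $\mathcal S$. Suppose that, for every $R$, $u_n(\theta)$ has an expansion of the form (1.1), with remainder at most $C_Rn^{-R}(1+|\theta|)^{m_R}$. Then all coefficients, including the constant term, belong to $\mathcal S$, and the expansions hold in $\mathcal S$.

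*Proof.* On unit balls, $\|u\|_{C^j}^2\le C\|u\|_{C^0}\|u\|_{C^{2j}}$. So for each $m$ and each Schwartz seminorm $\|\cdot\|$, there is a Schwartz seminorm $\|\cdot\|'$ with
$$\|u\|^2\le\|u\|'\,\sup_\theta\,(1+|\theta|)^{-m}|u(\theta)|.\tag{7.1}$$
Fix $(\gamma,k)$ and $R>2\gamma+2$. Let $b_L$ be the combination of $u_L,u_{2L},\dots$ that (E) prescribes for this coefficient. Then $b_L=O(L^{\gamma+1})$ in $\mathcal S$, and
$$|b_L(\theta)-c_{\gamma,k}(\theta)|\le CL^{\gamma+1-R}(1+|\theta|)^{m_R}.$$
By (7.1), $b_{2L}-b_L=O(L^{\gamma+1-R/2})$ in $\mathcal S$. Hence $c_{\gamma,k}=\lim_jb_{2^j}$ belongs to $\mathcal S$.

The remainder of order $2R$ is therefore bounded in $\mathcal S$. By (7.1), it is $O(n^{-R})$ in $\mathcal S$. The terms in $\Sigma_{2R}\setminus\Sigma_R$ with nonzero coefficient have $\gamma>R$, so they are also $O(n^{-R})$. ∎

Let $F=(X_1^{n,i})_{i\in I}$ and $u_n(\theta)=\mathbb Ee^{\mathrm i\theta\cdot F}$. Theorem 1 supplies the pointwise expansions required in Lemma 10. By Fourier inversion, it suffices to show that $(u_n)$ is bounded in $\mathcal S$.

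We use Malliavin integration by parts [N, Proposition 2.1.4 and the accompanying estimates]. It bounds $|\mathbb E[(\partial^\alpha\phi)(F)F^\beta]|$ by $C\|\phi\|_\infty$. The constant $C$ is controlled by the $\mathbb D^{k,p}$ norms of $F$ and by negative moments of the least eigenvalue of its Malliavin matrix. Taking $\phi(x)=e^{\mathrm i\theta\cdot x}$, we see that it is enough to bound these quantities uniformly in $n$.

Put $v(s)=\sigma(X^n_{\eta(s)})$. Then
$$D^j_sX^{n,i}_t=k_{a_{ij}}(t-s)\,v_{ij}(s)+\mathcal K[D_s^jv]^i_t .\tag{7.2}$$
Similarly, $D^kX^n_t$ equals $\mathcal K[D^kv]_t$ plus $k$ terms of the form $k_a(t-s)D^{k-1}v(s)$. Since $k_a\in L^2$, the Hilbert norms of these $k$ terms are bounded in $L^p$ by induction. The chain rule, (2.1) and Gronwall then bound all $\mathbb D^{k,p}$ norms, first for $x'$ and then for $x''$.

For nondegeneracy, let $|\cdot|_\epsilon$ be the norm of $L^2([1-\epsilon,1];\mathbb R^m)$. By (7.2), (2.1) and Gronwall, $|Dv(t)|_\epsilon=O(\epsilon^H)$ in every $L^p$. It vanishes for $t\le1-\epsilon$. Hence
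$$Q_\epsilon:=\sum_{i\in I}\epsilon^{-a_i-1/2}\,\big|\mathcal K[Dv]_1^i\big|_\epsilon=O(\epsilon^H)\quad\text{in every }L^p.$$
Let $A_\epsilon=\epsilon^{-1}\int_{1-\epsilon}^1\underline\sigma(X^n_{\eta(s)})\,ds$. By Jensen's inequality, $1/A_\epsilon$ is bounded in every $L^p$.

For a unit vector $\theta$, use (7.2) and $(1-s)^{2a_i}\ge\epsilon^{2a_i}$ to get
$$|\theta\cdot DF|_\epsilon\ge\Big(\sum_i\theta_i^2\epsilon^{2a_i+1}\Big)^{1/2}\big(A_\epsilon^{1/2}-Q_\epsilon\big).$$
Outside an event whose probability is $O(\epsilon^p)$ for every $p$, we have $A_\epsilon^{1/2}\ge2\epsilon^{H/2}$ and $Q_\epsilon\le\epsilon^{H/2}$. There the least eigenvalue is at least $\epsilon^{1+H}$. All its negative moments are therefore bounded uniformly in $n$. ∎

## 8. Proof of Theorem 3

Let $u_n(\nu)$ be either $\mathbb Eg(V_1^n)$ or $\mathbb E\int_0^1g(V^n_{\eta(t)})\,dt$. Theorem 1 applies uniformly for $|\nu|\le2$. By (2.1) and Gronwall, every $\nu$-derivative of $u_n$ is bounded there, uniformly in $n$. Lemma 10, applied after multiplication by a cutoff, gives
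$$\varepsilon_n^{-1}(u_n-u_\infty)\longrightarrow c\quad\text{in }C^\infty([-1,1]).$$
We show that $c^{(4)}(0)\ne0$. Then $c$ vanishes to finite order at $0$, so $c(\nu)\ne0$ for all small $\nu\ne0$.

Write $k=k_{H-1/2}$, $G_t=\int_0^tk(t-s)\,dW_s$ and $Q(t,s)=\mathbb E[G_tG_s]$. Evaluate $\varsigma$, $g$ and their derivatives at $v_0$. Then
$$V^n_t=v_0+\nu\varsigma G_t+\nu^2\varsigma\varsigma'\int_0^tk(t-s)\,G_{\eta(s)}\,dW_s+O(\nu^3).$$
Expand $g$ to fourth order. Use $\mathbb EV_t^n=v_0$, the Itô isometry for the second moment, and Gaussian integration by parts for the third. This gives
$$[\nu^4]\,\mathbb Eg(V_t^n)=c_1t^{4H}+c_2\int_0^tk(t-s)^2\eta(s)^{2H}ds+g'''\varsigma^3\varsigma'\int_0^tk(t-s)^2Q(t,\eta(s))\,ds,\tag{8.1}$$
where $c_1,c_2$ are independent of $n$ and $t$. The limit as $n\to\infty$ has $s$ in place of $\eta(s)$. By scaling, it is a multiple of $t^{4H}$.

Since $s^{2H}-\eta(s)^{2H}\le hs^{2H-1}$, the error in the second term of (8.1) is $O(ht^{4H-1})$. The error in the third is $-g'''\varsigma^3\varsigma'\,e_n(t)$, where
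$$e_n(t)=\int_0^t(t-s)^{2H-1}\big(Q(t,s)-Q(t,\eta(s))\big)\,ds .$$

For $s<t$, we have $Q(t,s)=\int_0^sk(t-s+u)k(u)\,du$, so
$$\partial_sQ(t,s)=k(t)k(s)+\int_0^s|k'(t-s+u)|\,k(u)\,du>0 .$$
Thus $e_n\ge0$. For $s\ge t/2$, restricting the last integral to $u\le t-s$ gives $\partial_sQ(t,s)\gtrsim(t-s)^{2H-1}$. For grid times $t\ge\frac12$ and large $n$, it follows that
$$e_n(t)\gtrsim\int_{3t/4}^t(s-\eta(s))\,(t-s+h)^{4H-2}ds\gtrsim h^{4H}\sum_{1\le j\le n/8}j^{4H-2}\gtrsim\varepsilon_n .$$

Since $H\le\frac14$, we have $h=o(\varepsilon_n)$. Taking $t=1$ proves $c^{(4)}(0)\ne0$ for the first functional.

For the second, average (8.1) over the grid. The averaged errors in the second term and the Riemann-sum error for $t^{4H}$ are both $O(h)$. The average of $e_n$ is at least a positive multiple of $\varepsilon_n$. Again $c^{(4)}(0)\ne0$. ∎

**Put prices.** Add a log-price $dL=-\frac12\psi(V)^2dt+\psi(V)\,dB$, where $B$ has any correlation with $W$. Suppose that $\psi$ is smooth, that $\psi$, its derivatives and $1/\psi$ have polynomial growth, and that $(\psi^2)'''(v_0)\ne0$. Take $\nu\ne0$ small.

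Theorem 2 applies to $L_1$. Let $\varrho_*$ be the coefficient of $\varepsilon_n$ in the expansion of its density. Theorem 3 with $g=\psi^2$ gives $\int x\varrho_*(x)\,dx\ne0$, so $\varrho_*\not\equiv0$. The function $y\mapsto\int(y-e^x)^+\varrho_*(x)\,dx$ has second derivative $\varrho_*(\log y)/y$, and so is not identically zero. Hence the error in the put price has exact order $\varepsilon_n$ on a nonempty open set of strikes.
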